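# Rigidity of near equivalence classes of automorphic representations; the case of Levi subgroups and their covers

Claude

*Autonomous unpublished manuscript*

Throughout, $k$ is a number field with ring of adèles $\mathbb A$, $G$ is a connected reductive group over $k$, and $P=MN$, $\bar P=M\bar N$ are opposite parabolic $k$-subgroups. We fix a Brylinski–Deligne cover $\tilde G(\mathbb A)$ of degree $n\geq 1$ [BD]. It splits over $G(k)$ and, canonically, over unipotent subgroups. A tilde denotes an inverse image, and all representations are genuine. The reader may take $n=1$, where the result is already new.

By an automorphic representation of $\tilde M(\mathbb A)$ we mean an irreducible subquotient of a representation parabolically induced from a cuspidal one. This includes the discrete spectrum, and for $n=1$ it is the usual notion [La]. Two such representations are *nearly equivalent*, written $\pi\sim\pi'$, if $\pi_v\simeq\pi'_v$ for almost all $v$.

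For $\mathrm{GL}(r)$, nearly equivalent cuspidal representations are equal [JS]. For other groups this fails. What should survive is rigidity: the components outside a finite set of places should determine the infinitesimal character, up to a finite ambiguity, and should leave only finitely many possibilities for $\pi$. This would follow from functorial transfer to a general linear group and the finiteness of local packets. We prove it without any transfer, under one hypothesis, in force from now on:

(L) *$M$ contains no simple factor of $G$.*

Let $\nu$ be the character $\det(\mathrm{Ad}\,|\,\mathrm{Lie}\,N)$ of $M$. Then $\langle\nu,\beta^\vee\rangle>0$ for each absolute root $\beta$ in $N$. For an embedding $\iota:k\to\mathbb C$, let $\Lambda_\iota(\pi)$ represent the infinitesimal character of $\pi$ at $\iota$, and form the multiset

$$E_\iota(\pi)=\big\{\langle\Lambda_\iota(\pi),\beta^\vee\rangle/\langle\nu,\beta^\vee\rangle\ ;\ \beta\text{ an absolute root in }N\big\}.$$

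Let $v$ be finite. For small $Y\in\mathrm{Lie}\,G(k_v)$, we lift $\exp Y$ to the cover by taking the $n$-th power of any lift of $\exp(Y/n)$. We still write $\exp Y$ for this lift. It commutes with conjugation, splits the cover over small subgroups, and agrees with the unipotent splittings. Fix a small lattice $\mathfrak l\subset\mathrm{Lie}\,M(k_v)$ such that the sets $\exp(\varpi_v^m\mathfrak l)$, $m\ge0$, are groups. The *level* $\ell(\sigma)$ of an irreducible representation $\sigma$ is the least $m\geq0$ for which $\exp(\varpi_v^m\mathfrak l)$ fixes a nonzero vector. Changing $\mathfrak l$ changes $\ell$ by a bounded amount.

**THEOREM.** *Let $\pi$ be an automorphic representation of $\tilde M(\mathbb A)$.*

(i) *If $\pi'\sim\pi$, then $E_\iota(\pi')=E_\iota(\pi)$ for all $\iota$. Only finitely many infinitesimal characters occur in the near equivalence class of $\pi$.*

(ii) *For each finite place $v$ there is a constant $C_v$, independent of $\pi$, such that $\pi'\sim\pi$ implies $|\ell(\pi'_v)-\ell(\pi_v)|\le C_v$.*

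(iii) *For each finite set of places $S$, there are only finitely many automorphic representations $\pi'$ with $\pi'_v\simeq\pi_v$ for all $v\notin S$.*

No genericity, regularity or local condition is imposed. The group $G$ is only auxiliary, and suitable choices of it give the following.

**COROLLARY.** *Assertions* (ii) *and* (iii) *hold for the following groups $H$.*

(a) *The split adjoint groups $E_6$ and $E_7$, and more generally the adjoint groups of those maximal Levi $k$-subgroups of forms of $E_7$ and $E_8$ which have type $E_6$ and $E_7$ respectively.*

(b) *The Brylinski–Deligne covers of $\mathrm{Sp}(2r)$ and the Kazhdan–Patterson covers of $\mathrm{GL}(r)$, of any degree and rank.*

(c) *The connected isometry group of any nondegenerate $\pm$-hermitian space over a division algebra with involution, and the groups $\mathrm{GSp}(2r)$ and $\mathrm{GSpin}(V)$.*

*In all these cases, nearly equivalent automorphic representations have the same infinitesimal character at each $\iota$, up to the outer automorphism in type $D$.*

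Case (a) includes the hermitian form of $E_7$ over $\mathbb Q$ attached to the definite octonions. With Franke's theorem [Fr], it shows that a system of Hecke eigenvalues occurs in the cohomology of these groups for at most one irreducible algebraic coefficient system. The conjectural Galois representations of [BG] would explain this through their Hodge–Tate weights.

The earlier results known to me rest on a comparison with general linear groups. For their inner forms, see [Ba], [BR]. For the discrete spectrum of quasi-split classical groups, rigidity is contained in the classifications of Arthur [A] and Mok [Mo]. For other classical groups, for $\mathrm{GSpin}$ and for the double cover of $\mathrm{Sp}(2r)$, there are the transfers of [Shi], [CFK] and [GI]. So much of (c) is known, and there we contribute a uniform proof with no trace formula. For Kazhdan–Patterson covers [KP], there are the results of Flicker [F] for $r=2$, and those of Flicker and Kazhdan [FK] under local conditions. I know of no previous proof of any of the assertions in case (a), or in case (b) for general degree and rank.

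The method comes from Mœglin [M]. She starts from a weak lift, writes the functional equation of a global intertwining operator, and twists by a Hecke character so that the unwanted places contribute nothing. This shows that a local cuspidal representation of a classical group controls the local component of its lift. Related global arguments are in [Sh], [MS] and [GL]. We apply the idea to two nearly equivalent representations of one group. She needs the zeros and poles of the composite of two local intertwining operators. We need its size, since that is what detects the level.

The size is computed in §2, for any representation of large level and in any residual characteristic, after a suitable twist. That computation borrows from Howe's Kirillov theory [Ho], from the minimal $K$-types of Moy and Prasad [MP], and from the rescaled limits of coadjoint orbits of Nelson and Venkatesh [NV]. Expressing the composite as a product of two volumes is the device used for $\mathrm{GL}(r)$ in [BHK].

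The theorem does not settle rigidity for every reductive group. It says nothing about $G_2$, $F_4$, $E_8$ or the forms of $E_6$ and $E_7$ that do not come from Levi subgroups, and it does not pass automatically from $M$ to its derived group. The constants $C_v$ come from a compactness argument and are not made explicit.

*Remark.* Let $Z$ be the connected centre of $M$. If $\pi\sim\pi'$, their infinitesimal characters agree on $\mathrm{Lie}\,Z$. For finite $v$ there is a lattice $\mathfrak z_v\subset\mathrm{Lie}\,Z(k_v)$, independent of $\pi$ and $\pi'$, such that $\exp\mathfrak z_v$ acts on $\pi_v$ and $\pi'_v$ by the same scalars.

Indeed, $z\mapsto\tilde z^{2n}$, with $\tilde z$ any lift, is a homomorphism from $Z(\mathbb A)$ to the centre of $\tilde M(\mathbb A)$ which sends $Z(k)$ into $M(k)$. So $\pi$ and $\pi'$ define automorphic characters $\omega,\omega'$ of $Z$ that agree almost everywhere. Let $k'/k$ be a Galois extension splitting $Z$. The composite of $\omega/\omega'$ with the norm from $Z(\mathbb A_{k'})$ is trivial, by weak approximation for a split torus. Hence $(\omega/\omega')^{[k':k]}=1$, which gives both assertions.

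## 1. What the functional equation gives

Fix Haar measures on the groups $N(k_v)$ and $\bar N(k_v)$ whose products are the Tamagawa measures. Let $\sigma$ be an irreducible representation of $\tilde M(k_v)$ and $\chi$ a character of $k_v^\times$. Put $\sigma_{\chi,s}=\sigma\otimes(\chi|\cdot|^s)\circ\nu$. Integration over $\bar N(k_v)$ and over $N(k_v)$ defines

$$J_v(s):\mathrm{Ind}_P^G\sigma_{\chi,s}\to\mathrm{Ind}_{\bar P}^G\sigma_{\chi,s},\qquad \bar J_v(s):\mathrm{Ind}_{\bar P}^G\sigma_{\chi,s}\to\mathrm{Ind}_P^G\sigma_{\chi,s}.$$

Induction is normalized, and we omit tildes in its notation. The integrals converge for $\mathrm{Re}\,s\gg0$ and $\mathrm{Re}\,s\ll0$ respectively. Both operators continue meromorphically, and their composite is a scalar:

$$\bar J_v(s)J_v(s)=j(\sigma,\chi,s).$$

See [W, IV.1 and IV.3] and [KS], and [Li] for covers. The operators are defined for any $\sigma$ of finite length and are compatible with passage to subquotients.

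**LEMMA 1.** *Let $\pi\sim\pi'$. Let $S$ be a finite set containing the archimedean places and those where $\pi_v\not\simeq\pi'_v$. For every Hecke character $\chi$,*

$$\prod_{v\in S}j(\pi_v,\chi_v,s)=\prod_{v\in S}j(\pi'_v,\chi_v,s),\tag{1}$$

*and no factor vanishes identically.*

Write $\pi$ as a subquotient of $\mathrm{Ind}_Q^M\rho$ with $\rho$ cuspidal. Consider the global standard operators between $\mathrm{Ind}_{QN}^G\rho_{\chi,s}$ and $\mathrm{Ind}_{Q\bar N}^G\rho_{\chi,s}$. They are integrals over $\bar N(\mathbb A)$ and $N(\mathbb A)$, convergent in a right and a left half-plane respectively. They continue meromorphically and are inverse to each other. This is the functional equation of [MW, II.1.6, IV.1.8, IV.1.10], which is proved there for covers.

Choose a finite set $T\supset S$ outside which all the data, including $\chi$, are unramified. For $v\notin T$, evaluation at $1$ identifies the spherical lines of the two induced representations. So $J_v(s)$ and $\bar J_v(s)$ act on them by scalars. These scalars can be computed on the spherical subquotient, so they depend only on $\pi_v$ and $\chi_v$.

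Let $c^T(s)$ and $\bar c^T(s)$ be the products of these scalars over $v\notin T$. On vectors spherical outside $T$, the global operators are $c^T(s)\bigotimes_{v\in T}J_v(s)$ and $\bar c^T(s)\bigotimes_{v\in T}\bar J_v(s)$. Hence $c^T$ and $\bar c^T$ continue meromorphically. Passing to the subquotient defined by $\pi$, we obtain

$$c^T(s)\,\bar c^T(s)\prod_{v\in T}j(\pi_v,\chi_v,s)=1.$$

For $T$ large, the same identity holds for $\pi'$, with the same $c^T$ and $\bar c^T$. The factors at the places of $T-S$ are also the same, and (1) follows. ∎

## 2. Calculation of $j$ for representations of large level

In this section $F=k_v$ is $p$-adic, with ring of integers $\mathcal O$ and uniformizer $\varpi$. Groups and Lie algebras are identified with their $F$-points, and $d=\dim N$.

Fix a character $\psi$ of $F$ that is trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$. Fix also a nondegenerate invariant symmetric form $B$ on $\mathfrak g$. For $Y\in\mathfrak g$ write $Y=Y_-+Y_0+Y_+$ according to $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak m\oplus\mathfrak n$. For a lattice $L\subset\mathfrak m$, put $L^\perp=\{X\in\mathfrak m: B(X,L)\subset\mathcal O\}$. For $X\in\mathfrak m$, put

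$$D(X)=\det(\mathrm{ad}\,X\,|\,\mathfrak n).$$

2.1. *Limit sets.* Fix a nonprincipal ultrafilter on $\mathbb N$. The words "for almost all $i$" refer to it; its only role is to avoid repeated extraction of subsequences.

Let $(\sigma_i)$ be a sequence of irreducible representations of $\tilde M$. Let $b_i\in F^\times$ with $|b_i|\to\infty$, and put $c_i=b_i^2$. For a lattice $L\subset\mathfrak m$ and $X\in\mathfrak m$, an *$(L,X)$-vector* of $\sigma_i$ is a nonzero vector $u$ such that

$$\sigma_i(\exp c_i^{-1}Y)\,u=\psi(B(X,Y))\,u\qquad(Y\in L).$$

This makes sense for large $i$ and depends only on $X+L^\perp$. For fixed lattices $L'\subset L$ and large $i$, the Campbell–Hausdorff formula shows that $\exp c_i^{-1}L$ is a group. It also shows that $Y\mapsto\exp c_i^{-1}Y$ identifies $L/L'$ with the quotient of this group by $\exp c_i^{-1}L'$.

The *limit set* $\mathcal X$ consists of those $X\in\mathfrak m$ such that, for each $L$, almost all $\sigma_i$ have an $(L,X)$-vector.

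**LEMMA 2.** (a) *If, for some $L$, almost all $\sigma_i$ have an $(L,0)$-vector, then $\mathcal X$ is not empty.*

(b) *$\mathcal X$ is stable under $\mathrm{Ad}\,M$.*

(c) *Every $M$-invariant polynomial on $\mathfrak m$ is constant on $\mathcal X$.*

For (a), let $L_1\supset L$. The vectors fixed by $\exp c_i^{-1}L$ decompose under the finite abelian group $L_1/L$, whose dual is $L^\perp/L_1^\perp$. One of its characters occurs for almost all $i$. So the set of $X\in L^\perp$ for which almost all $\sigma_i$ have an $(L_1,X)$-vector is nonempty and compact. These sets decrease as $L_1$ grows, and their intersection lies in $\mathcal X$.

For (b), a lift of $m\in M$ carries $(L,X)$-vectors to $(\mathrm{Ad}(m)L,\mathrm{Ad}(m)X)$-vectors.

For (c), let $X,X'\in\mathcal X$ and fix $L$. Choose $i$ such that $\sigma_i$ has both an $(L,X)$-vector $u$ and an $(L,X')$-vector. Let $e'$ be the projector onto the $(L,X')$-eigenspace. By irreducibility, $e'\sigma_i(\tilde m)u\neq0$ for some $m\in M$. Inserting $\exp c_i^{-1}Y$ between $e'$ and $\tilde m$, for $Y\in L\cap\mathrm{Ad}(m)L$, gives

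$$X'-\mathrm{Ad}(m)X\in(L\cap\mathrm{Ad}(m)L)^\perp=L^\perp+\mathrm{Ad}(m)L^\perp.$$

Thus some element of $X+L^\perp$ is conjugate to an element of $X'+L^\perp$. Since $L^\perp$ is arbitrarily small, (c) follows by continuity. ∎

**LEMMA 3.** *Let $X\in\mathcal X$ with $D(X)\ne0$, and let $g\in G$. Suppose that $\mathrm{Ad}(g)X$ lies in $\bar{\mathfrak p}$ and that its $\mathfrak m$-component lies in $\mathcal X$. Then $g\in\bar P$.*

We work over an algebraic closure. The semisimple part $X_s$ acts invertibly on $\mathfrak n$, and by duality on $\bar{\mathfrak n}$. Its centralizer in $G$ is connected, so it is contained in $M$. The semisimple element $\mathrm{Ad}(g)X_s$ of $\bar{\mathfrak p}$ is $\bar P$-conjugate to its own $\mathfrak m$-component. By Lemma 2(c), that component is $M$-conjugate to $X_s$. So $g\in\bar P\,Z_G(X_s)=\bar P$. ∎

2.2. *The formula.* Transport the Haar measures to $\mathfrak n$ and $\bar{\mathfrak n}$ by $\exp$. Let $\kappa$ be the product of the volumes of a lattice in $\mathfrak n$ and of its $B$-dual in $\bar{\mathfrak n}$. It does not depend on the lattice.

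**PROPOSITION.** *Let $X\in\mathcal X$ with $D(X)\neq0$. For almost all $i$, identically in $s$,*

$$j(\sigma_i,1,s)=\kappa\,|c_i|^{-d}\,|D(X)|^{-1}.$$

We drop the index $i$ from $b$, $c$ and $\sigma$. The pairing $B(X,[V,Y])=B([X,V],Y)$ on $\mathfrak n\times\bar{\mathfrak n}$ is perfect. Fix a lattice $L_+\subset\mathfrak n$, and let $L_-\subset\bar{\mathfrak n}$ be its dual for this pairing.

Let $L_0\subset\mathfrak m$ be a lattice such that $p^2L_0$ contains the $\mathfrak m$-component of $[L_+,L_-]$. It will be enlarged twice below, independently of $i$. Put

$$\mathfrak k=b^{-1}L_-\oplus b^{-2}L_0\oplus b^{-1}L_+ .$$

For large $i$ we have $[\mathfrak k,\mathfrak k]\subset p^2\mathfrak k$. So $K=\exp\mathfrak k$ is a compact open subgroup, lifted to $\tilde G$. By successive approximation it is the product, in any order, of

$$K_-=\exp b^{-1}L_-,\qquad \exp c^{-1}L_0,\qquad K_+=\exp b^{-1}L_+.$$

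Define

$$\theta(\exp Y)=\psi\big(c\,B(X,\;Y_0-\tfrac12[Y_-,Y_+])\big)\qquad(Y\in\mathfrak k).$$

For $Y,Y'\in\mathfrak k$ we have $\log(\exp Y\exp Y')=Y+Y'+\frac12[Y,Y']+O(|b|^{-3})$. Substituting, we find for large $i$

$$\theta(\exp Y\exp Y')=\theta(\exp Y)\,\theta(\exp Y')\,\psi\big(cB(X,[Y_+,Y'_-])\big).$$

The last factor is $1$ by the choice of $L_-$. Thus $\theta$ is a character of $K$, trivial on $K_\pm$.

We claim that, if $L_0$ is large enough, the following holds for almost all $i$ and all $s$:

(∗) *every $\bar f\in\mathrm{Ind}_{\bar P}^G\sigma_{1,s}$ that transforms on the right under $K$ by $\theta$ is supported in the inverse image of $\bar PK$.*

*Points near $\bar P$.* Let $g=\exp(aV)$, with $V\in L_+-\varpi L_+$ and $|b|^{-1}<|a|\le\varepsilon$. Here $\varepsilon\le1$ is still to be chosen. By duality there is $Y\in\varpi^{-1}L_-$ with $\psi(B(X,[V,Y]))\ne1$. The element $(ac)^{-1}Y$ lies in $b^{-1}L_-$, and

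$$W:=\mathrm{Ad}(g^{-1})\big((ac)^{-1}Y\big)=(ac)^{-1}Y-c^{-1}\big([V,Y]+aR\big),$$

where $R$ stays in a compact set depending only on $L_\pm$.

Choose $\varepsilon$ so that $B(X,aR)\in\mathcal O$ always. Enlarge $L_0$ to contain the $\mathfrak m$-components of all the elements $[V,Y]+aR$. For large $i$, uniformly in $g$, we then have $W\in\mathfrak k$ and $[W_-,W_+]=O(|b|^{-3})$. Hence

$$\theta(\exp W)=\psi(-B(X,[V,Y]))\ne1.$$

Left invariance under $\bar N$ gives $\bar f(g)=\theta(\exp W)\bar f(g)$, so $\bar f(g)=0$. If instead $|a|\le|b|^{-1}$, then $g\in K$. This proves (∗) on the open set

$$\mathcal U=\bar P\,\exp\{aV:\ V\in L_+,\ |a|\le\varepsilon\},$$

which depends neither on $i$ nor on $L_0$.

*The other points.* Write $G-\mathcal U=\bar P\,\Omega$ with $\Omega$ compact, and let $\bar N$ act trivially on $\sigma$. For each $g\in\Omega$ there is a compact set $C_g\subset\bar{\mathfrak p}$ such that, for almost all $i$, no nonzero vector $u$ satisfies

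$$\sigma(\exp c^{-1}Y)\,u=\psi(B(\mathrm{Ad}(g)X,Y))\,u\qquad(Y\in C_g).\tag{2}$$

Indeed, if $\mathrm{Ad}(g)X\notin\bar{\mathfrak p}$, one suitable element of $\bar{\mathfrak n}$ is enough. Otherwise Lemma 3 shows that the $\mathfrak m$-component of $\mathrm{Ad}(g)X$ is not in $\mathcal X$, and a suitable lattice of $\mathfrak m$ will do.

With $C_g$ fixed, condition (2) does not change when $g$ moves in a small neighbourhood. By compactness, one compact set $C$ serves for all $g\in\Omega$ at once, for almost all $i$. Enlarge $L_0$ to contain the $\mathfrak m$-components of $\mathrm{Ad}(g^{-1})C$ for all $g\in\Omega$.

For large $i$, for $g\in\Omega$ and for $Y\in C$, the element $\exp(c^{-1}\mathrm{Ad}(g^{-1})Y)$ lies in $K$. The value of $\theta$ on it is $\psi(B(\mathrm{Ad}(g)X,Y))$. So $u=\bar f(\tilde g)$ satisfies (2) and must vanish. The parameter $s$ plays no part, since $|\nu|$ is trivial on compact subgroups. This proves (∗).

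*Conclusion.* For almost all $i$ there is an $(L_0,X)$-vector $u$, and $P\cap K$ acts on it by $\theta$. So there is $f\in\mathrm{Ind}_P^G\sigma_{1,s}$ supported on $\tilde PK$, transforming under $K$ by $\theta$, with $f(1)=u$. Since $\bar N\cap PK=K_-$, we have for $\mathrm{Re}\,s\gg0$

$$(J_v(s)f)(1)=\mathrm{vol}(K_-)\,u.$$

By (∗), $J_v(s)f=\mathrm{vol}(K_-)\bar f$, where $\bar f$ is defined like $f$ with $\bar P$ in place of $P$. This identity continues to all $s$. In the same way, $N\cap\bar PK=K_+$ gives $(\bar J_v(s)\bar f)(1)=\mathrm{vol}(K_+)u$. Therefore

$$j(\sigma,1,s)=\mathrm{vol}(K_-)\,\mathrm{vol}(K_+)=|c|^{-d}\,\mathrm{vol}(L_-)\,\mathrm{vol}(L_+).$$

Finally $L_-$ is the $B$-dual of $[X,L_+]$, so $\mathrm{vol}(L_-)\mathrm{vol}(L_+)=\kappa|D(X)|^{-1}$. ∎

2.3. *The effect of a twist.* Let $X_\nu$ be the central element of $\mathfrak m$ such that $B(X_\nu,\cdot)=d\nu$ on $\mathfrak m$. For a root $\beta$ in $N$,

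$$\beta(X_\nu)=2\langle\nu,\beta^\vee\rangle/B(\beta^\vee,\beta^\vee)\ne0.$$

So $D(X+tX_\nu)$ is a polynomial of degree exactly $d$ in $t$.

For $t\in F$, choose a character $\chi_{i,t}$ of $F^\times$ of finite order such that $\chi_{i,t}(\exp y)=\psi(tc_iy)$ for $y\in p^2\mathcal O$. Twisting $\sigma_i$ by $\chi_{i,t}\circ\nu$ translates the limit set by $tX_\nu$. So if $X\in\mathcal X$ and $D(X+tX_\nu)\ne0$, Proposition 2.2 gives, for almost all $i$,

$$j(\sigma_i,\chi_{i,t},s)=\kappa\,|c_i|^{-d}\,|D(X+tX_\nu)|^{-1}.\tag{3}$$

**LEMMA 4.** *Let $\sigma,\sigma'$ be irreducible representations of $\tilde M$. There is a character $\chi$ of $F^\times$ of finite order such that $j(\sigma,\chi,s)=j(\sigma',\chi,s)$ for all $s$.*

Take the two constant sequences and $b_i=\varpi^{-i}$. By smoothness, both limit sets contain $0$. Apply (3) to each with $X=0$ and $t=1$, and choose an index $i$ that works for both. ∎

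## 3. Isolating one finite place

We use the Grunwald–Wang theorem in the following form [AT, Ch. X]. Characters of finite order, given at finitely many places, are the components of a Hecke character of finite order. Compare [M, §1].

**PROPOSITION.** *Let $\pi\sim\pi'$ and let $v_0$ be a finite place. For every character $\eta$ of $k_{v_0}^\times$ of finite order,*

$$j(\pi_{v_0},\eta,s)=j(\pi'_{v_0},\eta,s).$$

Take $S$ as in Lemma 1, containing $v_0$. For each finite $v\in S$, let $\chi_v^0$ be a character given by Lemma 4 for the pair $\pi_v,\pi'_v$. Let $\chi^0$ be a Hecke character with these components and with trivial archimedean components. Applied to $\chi^0$, formula (1) becomes

$$\prod_{v\mid\infty}j(\pi_v,1,s)=\prod_{v\mid\infty}j(\pi'_v,1,s).$$

Now apply (1) to a Hecke character equal to $\eta$ at $v_0$ and to $\chi^0_v$ at the other places of $S$. Everything cancels except the factors at $v_0$. ∎

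## 4. Comparison of levels

We return to the notation of §2. Part (ii) of the theorem follows from §3, the remark of the introduction, and the next statement.

**PROPOSITION.** *Fix a small lattice $\mathfrak z$ in the centre of $\mathfrak m$. There is a constant $C$ with the following property. Let $\sigma,\sigma'$ be irreducible representations on which $\exp\mathfrak z$ acts by the same scalars. Suppose that $j(\sigma,\chi,s)=j(\sigma',\chi,s)$ for all $\chi$ of finite order. Then $|\ell(\sigma)-\ell(\sigma')|\le C$.*

Suppose not. Then there are such pairs $(\sigma_i,\sigma'_i)$ with $\ell(\sigma_i)-\ell(\sigma'_i)\to\infty$. Put $m_i=\lceil\ell(\sigma_i)/2\rceil$ and $b_i=\varpi^{-m_i}$, and let $\mathcal X,\mathcal X'$ be the two limit sets.

Since $2m_i-\ell(\sigma'_i)\to\infty$, we have $0\in\mathcal X'$. Each $\sigma_i$ has an $(\mathfrak l,0)$-vector, so by Lemma 2(a) there is some $X\in\mathcal X$.

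This $X$ is not nilpotent. Otherwise, by the Jacobson–Morozov theorem, it would have a conjugate in $(\varpi^{-2}\mathfrak l)^\perp$. By Lemma 2(b), almost all $\sigma_i$ would then have a nonzero vector fixed by $\exp(\varpi^{2m_i-2}\mathfrak l)$. But $2m_i-2<\ell(\sigma_i)$.

On the other hand, apply (3) to $X\in\mathcal X$ and to $0\in\mathcal X'$. For all but finitely many $t\in F$ we get

$$|D(X+tX_\nu)|=|t|^d\,|D(X_\nu)|.$$

The polynomial $D(X+tX_\nu)$ therefore vanishes to order $d$ at $t=0$, and so equals $t^dD(X_\nu)$. On $\mathfrak n$, the operator $\mathrm{ad}\,X_\nu$ is invertible and commutes with $\mathrm{ad}\,X$. It follows that $\mathrm{ad}\,X$ is nilpotent on $\mathfrak n$.

So $X_s$ centralizes $\mathfrak n$, and by duality $\bar{\mathfrak n}$. These two subalgebras generate an ideal of $\mathfrak g$, which is $[\mathfrak g,\mathfrak g]$ by (L). Hence $X_s$ is central.

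Let $Y$ be central in $\mathfrak m$. For almost all $i$, the element $\exp c_i^{-1}Y$ lies in $\exp\mathfrak z$, acts on $\sigma_i$ by $\psi(B(X,Y))$, and acts trivially on $\sigma'_i$. So $X$ is orthogonal to the centre of $\mathfrak m$. The nilpotent part of $X$ lies in $[\mathfrak m,\mathfrak m]$, so $X_s$ is orthogonal to that centre too. Since $B$ is nondegenerate on the centre, $X_s=0$. Thus $X$ is nilpotent, a contradiction. ∎

## 5. The archimedean places

We use Harish-Chandra's explicit formula for the $\mu$-function of a principal series [HC, §§24 and 36]. Its relation to intertwining operators is in [HC] and [KS]. His class of groups contains the finite covers considered here.

The statement is as follows. Let $M_0A_0N_0$ be a minimal parabolic subgroup, $\tau$ an irreducible representation of $M_0$, and $\lambda\in\mathfrak a_{0,\mathbb C}^*$. Let $\Lambda$ represent the infinitesimal character of $\tau\otimes e^\lambda$. For a reduced root $\alpha$ of $A_0$, let $j_\alpha$ be the scalar composite of the two rank one operators. Then

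$$j_\alpha(\tau,\lambda)^{-1}=t_\alpha(\tau,\lambda)\prod_\beta\langle\Lambda,\beta^\vee\rangle.$$

Here $\beta$ runs over the roots of the complexified Lie algebra that restrict to a positive multiple of $\alpha$. If none of them is real, $t_\alpha$ is a nonzero constant. Otherwise it is a nonzero rational function of $\exp(\pi\sqrt{-1}\,\langle\lambda,\beta^\vee\rangle)$, where $\beta$ is the real root.

For $x=(x_\iota)\in\mathbb C^{[k:\mathbb Q]}$, put

$$R_\pi(x)=\prod_\iota\ \prod_{\beta\text{ in }N}\langle\Lambda_\iota(\pi)+x_\iota\nu,\beta^\vee\rangle.$$

The differential at infinity of a Hecke character $\chi$ is such a vector, written $x(\chi)$. That of $|\cdot|$ is $\mathbf 1=(1,\dots,1)$.

**LEMMA 5.** *The function $s\mapsto R_\pi(x(\chi)+s\mathbf 1)\prod_{v\mid\infty}j(\pi_v,\chi_v,s)$ has period $2$.*

Realize $\pi_v\otimes\chi_v\circ\nu$ as a subquotient of a principal series of $\tilde M(k_v)$. Factor the intertwining operators into rank one operators. Up to a constant, $j(\pi_v,\chi_v,s)$ is then the product of the $j_\alpha$ over the reduced roots $\alpha$ of $A_0$ in $N$. The polynomial factors, taken over all $v\mid\infty$, multiply to $R_\pi(x(\chi)+s\mathbf 1)$. The factors $t_\alpha$ have period $2$ in $s$, because the numbers $\langle\nu,\beta^\vee\rangle$ are integers. ∎

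We now prove part (i) of the theorem. Let $\chi^0$ be as in §3, and let $\xi$ be a unitary Hecke character unramified at all finite places. At a finite place of $S$, multiplying $\chi^0$ by $\xi$ only translates $s$. So the finite factors of (1) still cancel for $\chi^0\xi$.

By Lemma 5, the rational function

$$R_\pi(x(\xi)+s\mathbf 1)\,/\,R_{\pi'}(x(\xi)+s\mathbf 1)$$

is periodic in $s$, hence constant. It tends to $1$ at infinity. Therefore $R_\pi(x(\xi))=R_{\pi'}(x(\xi))$.

Every unitary character of the Lie group $(k\otimes\mathbb R)^\times/\mathcal O_k^\times$ extends to such a $\xi$. These characters separate points, so the vectors $x(\xi)$ span $\mathbb C^{[k:\mathbb Q]}$. They also form an additive group, so they are Zariski dense. Thus $R_\pi=R_{\pi'}$ as polynomials. Comparing the linear factors in the variable $x_\iota$ gives $E_\iota(\pi)=E_\iota(\pi')$.

In particular, for $\beta$ in $N$, the number $\langle\Lambda_\iota(\pi'),\beta^\vee\rangle$ lies in a finite set depending only on $\pi$. By (L), these coroots span a Cartan subalgebra of $[\mathfrak g,\mathfrak g]_{\mathbb C}$. On the centre, $\Lambda_\iota(\pi')$ is fixed by the remark of the introduction. This leaves finitely many possibilities. ∎

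## 6. Finiteness, and the groups of the corollary

6.1. *Proof of part* (iii). Enlarge $S$ so that it contains the archimedean places and everything is unramified outside it. Let $\pi'$ agree with $\pi$ outside $S$. By (ii), $\pi'$ has a nonzero vector fixed by a compact open subgroup $U$ of the finite adelic group, with $U$ independent of $\pi'$. By (i), its infinitesimal character lies in a fixed finite set.

Write $\pi'$ as a subquotient of $\mathrm{Ind}_Q^M\rho'$, with $\rho'$ cuspidal and $Q$ one of the finitely many standard parabolic subgroups. This induced representation has a nonzero $U$-fixed vector. By the Iwasawa decomposition, $\rho'$ has a nonzero vector fixed by a compact open subgroup depending only on $U$ and $Q$.

The infinitesimal character of $\rho'$ also lies in a finite set, and hence so does $\rho'_\infty$. Cusp forms of given level, infinitesimal character and archimedean $K$-type form a finite-dimensional space. So there are finitely many $\rho'$. For each of them, $\mathrm{Ind}_Q^M\rho'_v$ has finite length at every $v\in S$. Hence there are finitely many $\pi'$. ∎

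6.2. *Proof of the corollary.* In each case we find a pair $(G,M)$ satisfying (L) in one of two ways.

- If $H=M/\mathbb G_m$, we pull representations back to $M$. The map is onto on local and adelic points, by Hilbert's Theorem 90.
- If $M=H\times M_1$ with the product cover, we tensor with a fixed automorphic representation of $\tilde M_1(\mathbb A)$.

Both operations are injective, preserve near equivalence, and change levels by a bounded amount. So (ii) and (iii) pass to $H$. It remains to exhibit the pair and to recover $\Lambda_\iota$ from $E_\iota$. The central part of $\Lambda_\iota$ is known by the remark of the introduction.

(a) Take $G$ adjoint of type $E_7$ or $E_8$. The centre of $M$ is $\mathbb G_m$, and $H=M/\mathbb G_m$. In the first case, the coroots of $N$ form the orbit of $27$ minuscule weights of the dual group of $H$. In the second, they form the orbit of $56$ minuscule weights, together with one central coroot on which $\Lambda_\iota$ vanishes.

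On each of these orbits $\langle\nu,\beta^\vee\rangle$ is constant. So $E_\iota$ gives the values of $\Lambda_\iota$ on the minuscule weights. The power sums of these weights generate the Weyl group invariants for $E_6$ and for $E_7$ [Le], [Me]. Hence they determine the infinitesimal character.

(b) For a split group, every Weyl-invariant integral quadratic form $q$ on the cocharacter lattice comes from a Brylinski–Deligne extension. That extension is unique up to isomorphism when the derived group is simply connected [BD].

For $\mathrm{Sp}(2r)$, take $M=\mathrm{GL}(1)\times\mathrm{Sp}(2r)$ in $\mathrm{Sp}(2r+2)$. The form extends, and the two factors are orthogonal, so the cover of $M$ is a product. The coroots of $N$ are $e_0$ and $e_0\pm e_i$, and all have the same pairing with $\nu$. They determine $\Lambda_\iota$ up to permutations and sign changes.

For a Kazhdan–Patterson cover of $\mathrm{GL}(r)$, $r\ge2$, the form $q$ on $\bigoplus_{i=1}^r\mathbb Ze_i$ takes a value $\epsilon=\pm1$ on the coroots. Add an orthogonal vector $e_0$ with $q(e_0)=\epsilon-q(e_r)$, and let $(\ ,\ )$ be the associated bilinear form. Then

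$$q(e_r-e_0)=\epsilon,\qquad (e_r-e_0,\;e_{r-1}-e_r)=-\epsilon,$$

and $e_r-e_0$ is orthogonal to the other simple coroots.

Adjoin $e_r-e_0$ as a simple coroot, and attach to each coroot $y$ the root $\epsilon\,(y,\cdot)$. This gives a root datum of type $A_r$ for which $q$ is Weyl-invariant. The corresponding group $G$ has the Levi subgroup $\mathrm{GL}(r)\times\mathrm{GL}(1)$, with the product cover. The coroots of $N$ are the $e_i-e_0$, and they determine $\Lambda_\iota$ up to permutation.

(c) Add a hyperbolic plane. Then $M=H\times\Delta^\times$, where $\Delta$ is the division algebra; for $\mathrm{GSp}$ and $\mathrm{GSpin}$ we have $\Delta=k$. Put an automorphic character on $\Delta^\times$.

Discard the coroots of $N$ on which $\Lambda_\iota$ is already known. The remaining ones all have the same pairing with $\nu$. They give the multiset of sums $a+w$. Here $a$ runs over a fixed multiset coming from $\Delta^\times$, and $w$ runs over the eigenvalues of $\Lambda_\iota$ in the standard representation of the dual Lie algebra. The group ring $\mathbb Z[\mathbb C]$ is a domain, so the multiset of the $w$ is determined.

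For unitary groups, the standard representation and its dual both appear. They are translated by the two components above $\iota$ of the differential of the chosen character. By the density statement of §5, applied to the centre of $\Delta$, we may take these two components far apart. This separates the two families.

Finally, the eigenvalues in the standard representation determine the infinitesimal character, up to the outer automorphism in type $D$. ∎
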